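\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GG}{\mathcal G}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\TT}{\mathcal T}
\newcommand{\UU}{\mathcal U}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Chebyshev quadrature for measures with unbounded support}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The T-sequence of a measure on $\R$ consists of the integers $n$ for which some quadrature rule with $n$ real nodes and equal weights is exact in degree $n$. Wilf conjectured that an infinite T-sequence forces compact support. Ullman gave a counterexample and asked for a criterion in terms of the sequence. We answer this question: an infinite set of positive integers lies in the T-sequence of a measure with unbounded support if and only if it splits into consecutive finite blocks $B_i$ with $\log(\gcd B_{i+1})/\max B_i\to\infty$. We also show that Wilf's conjecture is true for all weight functions in $L\log L$, and false in $L(\log L)^\beta$ for every $0<\beta<1$.
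\end{abstract}

\section{Chebyshev quadrature for a measure $\mu$}

Let $\MM$ be the class of probability measures on $\R$ whose support is an infinite set and whose moments are all finite. A \emph{Chebyshev quadrature rule} of order $n$ for $\mu\in\MM$ is a measure
\begin{equation}\label{rule}
\nu_n=\frac1n\sum_{j=1}^n\delta_{t_j},\qquad t_1,\dots,t_n\in\R,
\end{equation}
such that
\begin{equation}\label{exact}
\int p\,d\nu_n=\int p\,d\mu
\end{equation}
for every polynomial $p$ of degree at most $n$. Nodes may be repeated, and are counted with multiplicity. By Newton's identities, (\ref{exact}) determines the $t_j$ as complex numbers, so the issue is whether they are real. The set $\TT(\mu)$ of orders for which they are real is the \emph{T-sequence} of $\mu$, and $\mu$ has \emph{property T} if this set is infinite.

We shall also use a weaker and a stronger requirement. For $0<\theta\le1$, let $\TT_\theta(\mu)$ be the set of $n$ for which some measure (\ref{rule}) satisfies (\ref{exact}) whenever $\deg p\le\theta n$. Let $\GG(\mu)$ be the set of $n$ for which this can be done with $\deg p\le 2n-1$, that is, for which the $n$-point Gauss rule has equal weights. Then
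$$
1\in\GG(\mu)\subset\TT(\mu)=\TT_1(\mu)\subset\TT_\theta(\mu).
$$

Bernstein showed that the T-sequence of the uniform measure on an interval is $\{1,\dots,7,9\}$, while that of the arcsine measure contains every $n$; see the survey \cite{G2}. Further compactly supported measures with property T were found by Ullman \cite{U2}, F\"orster \cite{F} and Peherstorfer \cite{P}, among others. For unbounded support, Wilf \cite{W} proved that the T-sequence must have very large gaps, and he conjectured that it is always finite. This was disproved by Ullman.

\begin{theorem}[{\cite[Theorem A]{U1}}]
There is a measure in $\MM$ with property T whose support is unbounded.
\end{theorem}

Ullman then asked for criteria, in terms of the gaps of the T-sequence, that distinguish compact from unbounded support. The question is recorded as open in \cite{G2}. A second question left by his example is whether Wilf's conjecture holds for the weight functions one meets in practice. Kahaner and Ullman \cite{KU} excluded property T under assumptions on the asymptotic distribution of the zeros of the orthogonal polynomials, and Gautschi \cite{G1} treated weights of Hermite and Laguerre type.

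We are not aware of a necessary and sufficient condition for the first question, nor of an answer to the second even for bounded weights. Both are given here. An infinite set $\NN$ is contained in the T-sequence of a measure with unbounded support exactly when it is \emph{block lacunary}, an arithmetic condition defined in Section 2. The condition is necessary even if one only asks that $\NN\subset\TT_\theta(\mu)$ (Section 3). It is sufficient even if one asks that $\NN\subset\GG(\mu)$, with $\mu$ absolutely continuous and $\supp\mu=\R$ (Section 4). The resulting criterion is Theorem \ref{criterion}; it cannot be expressed through the order of growth of the sequence alone, see Remark \ref{examples}. Finally, Wilf's conjecture holds for every weight $w$ with $w\log^+w$ integrable, and the power of the logarithm cannot be lowered (Section 5).

\section{Blocks and potentials: preliminaries}

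\begin{definition}
An infinite set $\NN$ of positive integers is \emph{block lacunary} if it is the union of finite nonempty sets $B_1,B_2,\dots$ with $\max B_i<\min B_{i+1}$ and
\begin{equation}\label{block}
\lim_{i\to\infty}\frac{\log(\gcd B_{i+1})}{\max B_i}=\infty .
\end{equation}
\end{definition}

An infinite subset of a block lacunary set is block lacunary: intersect the blocks with the subset and discard the empty ones. We shall obtain the blocks from rational approximations to suitable real numbers.

\begin{lemma}\label{arith}
Let $\NN=\{1=n_1<n_2<\cdots\}$. Suppose that for every $C>0$ there is $\alpha\in(0,1)$ such that
$$
\dist(n\alpha,\Z)\le e^{-Cn}\qquad\text{for all }n\in\NN.
$$
Then $\NN$ is block lacunary.
\end{lemma}

\begin{proof}
For each $C$ fix such an $\alpha$, and choose $r_j\in n_j^{-1}\Z$ with $|r_j-\alpha|\le e^{-Cn_j}/n_j$. Call $j$ a \emph{$C$-break} if $r_j\ne r_{j+1}$. Since $r_1$ is an integer and $r_j\to\alpha$, there is at least one $C$-break.

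Let $j$ be a $C$-break and let $q$ be the denominator of $r_{j+1}$ in lowest terms. Then
$$
\frac1{qn_j}\le|r_j-r_{j+1}|\le\frac{2e^{-Cn_j}}{n_j},
\qquad\text{so}\qquad q\ge\frac12e^{Cn_j}.
$$
Let $j'\le\infty$ be the next $C$-break. For all integers $k$ with $j<k\le j'$ we have $r_k=r_{j+1}$, and hence $q$ divides $n_k$. In particular $n_{j+1}\ge e^C/2$, so the first $C$-break, which we denote by $j(C)$, tends to infinity with $C$.

Choose $C_l\to\infty$ with $j(C_1)<j(C_2)<\cdots$. Cut $\NN$ after $n_j$ whenever, for some $l$, the index $j$ is a $C_l$-break with $j(C_l)\le j<j(C_{l+1})$. This divides $\NN$ into finite blocks. The block following such a cut ends at or before the next $C_l$-break. Its greatest common divisor is therefore at least $e^{C_ln_j}/2$, while the preceding block has maximum $n_j$. This gives (\ref{block}).
\end{proof}

For the rest of the paper, $\theta\in(0,1]$ is fixed. For $n\in\TT_\theta(\mu)$ we write $\nu_n$ for a rule (\ref{rule}) that is exact in degree $\theta n$, and we put
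$$
m=m(n)=\lfloor\theta n/2\rfloor .
$$
Thus $\mu$ and $\nu_n$ have the same moments up to order $2m$. The Christoffel function of $\mu$ is
$$
\lambda_m(x)=\min\left\{\int q^2\,d\mu:\ q\in\R[t],\ \deg q\le m,\ q(x)=1\right\}.
$$
We use the Chebyshev--Markov--Stieltjes inequalities in the following form \cite[Chapter 2, \S5]{A}: if a positive measure $\nu$ has the same moments as $\mu\in\MM$ up to order $2m$, then
\begin{equation}\label{CMS}
|\mu((x,\infty))-\nu((x,\infty))|\le\lambda_m(x),\qquad x\in\R.
\end{equation}

We also need to know that the nodes do not crowd around a typical point, for all orders at once. For a probability measure $\tau$ on $\R$, define the truncated logarithmic potential
$$
U^\tau(x)=\int\log^+\frac1{|x-t|}\,d\tau(t).
$$
By Fubini's theorem, $\int_\R U^\tau\,dx=2$.

\begin{lemma}\label{potential}
There is $n_0\ge4/\theta$, depending only on $\theta$, with the following property. If $\mu\in\MM$, $\int t^2d\mu\le1$, $n\in\TT_\theta(\mu)$ and $n\ge n_0$, then
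$$
U^{\nu_n}(x)\le8U^\mu(x)+8+W_n(x),\qquad x\in\R,
$$
where $W_n\ge0$ and $\int_\R W_n\,dx=2/n^2$.
\end{lemma}

\begin{proof}
For $n\ge4/\theta$ we have $m\ge\theta n/4\ge1$. The rule is then exact for $t^2$, so its nodes lie in $[-\sqrt n,\sqrt n]$. Fix $x$ and set
$$
\varphi(t)=\min\left\{\log^+\frac1{|x-t|},\ \frac{\log n}4\right\},\qquad
W_n(x)=\int\log^+\frac1{n^2|x-t|}\,d\nu_n(t).
$$
Then $\int W_n\,dx=2/n^2$. Since
$$
\log^+\frac1s=\min\left\{\log^+\frac1s,\ 2\log n\right\}+\log^+\frac1{n^2s},
$$
we have $U^{\nu_n}(x)\le8\int\varphi\,d\nu_n+W_n(x)$. It remains to show that $\int\varphi\,d\nu_n\le U^\mu(x)+1$.

The function $\varphi$ has Lipschitz constant at most $n^{1/4}$. By Jackson's theorem \cite[Chapter 1]{Ri}, there is a polynomial $p$ of degree at most $m$ with
$$
|p-\varphi|\le\varepsilon_n:=24n^{3/4}/m\qquad\text{on }I=[-4\sqrt n,4\sqrt n].
$$
On $I$ we have $|p|\le M_n:=\varepsilon_n+\frac14\log n$. Chebyshev's bound for the growth of a polynomial outside an interval gives
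$$
|p(t)|\le M_n\left(\frac{|t|}{2\sqrt n}\right)^m\le8^{-m}M_n\left(\frac{t^2}n\right)^m,\qquad t\in\R\setminus I.
$$
Moreover, $\int(t^2/n)^md\mu=\int(t^2/n)^md\nu_n\le1$. Consequently
$$
\int\varphi\,d\nu_n\le\int p\,d\nu_n+\varepsilon_n=\int p\,d\mu+\varepsilon_n
\le U^\mu(x)+2\varepsilon_n+8^{-m}M_n .
$$
The last two terms depend only on $n$ and $\theta$, and tend to $0$ as $n\to\infty$.
\end{proof}

\section{T-sequences: the necessary condition}

Bernstein's method, used for instance in \cite{G1}, compares the weight $1/n$ with the Christoffel number at an extreme Gauss node. Here we use instead the fact that every tail of $\nu_n$ has mass in $n^{-1}\Z$. The required bound for the Christoffel function comes from the rule itself, because only a small proportion of its nodes can be far from the origin.

\begin{theorem}\label{necessary}
Let $\mu\in\MM$ have unbounded support. For every $C>0$ there is $\alpha\in(0,1)$ such that
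\begin{equation}\label{dioph}
\dist(n\alpha,\Z)\le e^{-Cn}\qquad\text{for all }n\in\TT_\theta(\mu).
\end{equation}
Hence $\TT_\theta(\mu)$ is either finite or block lacunary.
\end{theorem}

\begin{proof}
Invertible affine changes of variable do not affect $\TT_\theta(\mu)$. We may thus assume that the support is unbounded above. Let $\mu_X$ be the image of $\mu$ under $t\mapsto t/X$, and define $r=r(X)>0$ by
$$
\int t^2\,d\mu_X=\frac{\theta r^2}8 .
$$
Then $r\to0$ as $X\to\infty$, and we take $X$ so large that $r\le1$. In this proof $\nu_n$, $W_n$ and $\lambda_m$ refer to $\mu_X$.

Consider the function $8U^{\mu_X}+\sum_nW_n$, where the sum is over $n\in\TT_\theta(\mu)$ with $n\ge n_0$. Its integral over $\R$ is less than $20$, so it is at most $20$ at some point $x\in[1,2]$. By Lemma \ref{potential},
\begin{equation}\label{28}
U^{\nu_n}(x)\le28\qquad\text{for all }n\in\TT_\theta(\mu),\ n\ge n_0 .
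\end{equation}
In particular, $x$ is not a node of any of these rules. We put
$$
\alpha=\mu_X((x,\infty)),\qquad\text{so that}\qquad0<\alpha\le\mu((X,\infty)).
$$

Fix $n$ as in (\ref{28}), and let $t_1,\dots,t_k$ be the nodes of $\nu_n$ outside $[-r,r]$. Exactness for $t^2$ gives $k\le\theta n/8\le m/2$. The polynomial
$$
q(t)=\left(\frac tx\right)^{m-k}\prod_{j=1}^k\frac{t-t_j}{x-t_j}
$$
has degree $m$, equals $1$ at $x$, and vanishes at all nodes outside $[-r,r]$. For $|t|\le r$ we have $|t-x|\le3$, and so
$$
\left|\frac{t-t_j}{x-t_j}\right|\le1+\frac3{|x-t_j|}\le4\exp\left(\log^+\frac1{|x-t_j|}\right).
$$
Together with (\ref{28}), this shows that $|q|\le r^{m/2}4^ke^{28n}$ on $[-r,r]$. Therefore
$$
\lambda_m(x)\le\int q^2\,d\mu_X=\int q^2\,d\nu_n\le r^m16^ke^{56n}\le\left(e^{57}r^{\theta/4}\right)^n .
$$
Since $n\nu_n((x,\infty))$ is an integer, (\ref{CMS}) yields
$$
\dist(n\alpha,\Z)\le n\lambda_m(x)\le\left(e^{58}r^{\theta/4}\right)^n .
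$$

Recall that $n_0$ does not depend on $X$. We can thus choose $X$ so large that
$$
e^{58}r^{\theta/4}\le e^{-C}\qquad\text{and}\qquad n_0\,\mu((X,\infty))\le e^{-Cn_0}.
$$
The first inequality gives (\ref{dioph}) for $n\ge n_0$. The second gives it for $n<n_0$, and shows that $\alpha<1$. The last assertion of the theorem follows from Lemma \ref{arith}.
\end{proof}

\section{T-sequences: the sufficient condition}

As in Ullman's example, the measure will be a limit of compactly supported measures that share more and more moments. Ours will be equilibrium measures. We write $\omega_K$ for the equilibrium measure of a compact set $K$, $\capa K$ for its logarithmic capacity, $\|\cdot\|$ for the total variation norm, and $|S|$ for the Lebesgue measure of $S$.

If $K\subset K'$ are finite unions of nondegenerate compact intervals, then $\omega_{K'}|_K\le\omega_K$, see \cite[Theorem IV.1.6]{ST}. It follows that
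\begin{equation}\label{TV}
\|\omega_K-\omega_{K'}\|=2\,\omega_{K'}(K'\setminus K).
\end{equation}

Call $E\subset\R$ an \emph{inverse image of degree $n$} if
$$
E=\{z\in\C:P(z)\in[-h,h]\}
$$
for some real monic polynomial $P$ of degree $n$ and some $h>0$. The following facts are standard \cite{GV,T,CSZ}. The set $E$ is the union of $n$ intervals with disjoint interiors, its \emph{bands}, and $P$ maps each of them bijectively onto $[-h,h]$. One has
\begin{equation}\label{density}
\capa E=\left(\frac h2\right)^{1/n},\qquad
d\omega_E=\frac{|P'(x)|}{\pi n\sqrt{h^2-P(x)^2}}\,dx\quad\text{on }E,
\end{equation}
so each band has mass $1/n$. There are points $y_0<\dots<y_n$ of $E$ with
\begin{equation}\label{alt}
(-1)^{n-j}P(y_j)\ge h,\qquad j=0,\dots,n.
\end{equation}
Conversely, suppose that a real monic $P$ of degree $n$ satisfies (\ref{alt}) at some real points $y_0<\dots<y_n$. By the intermediate value theorem, the full preimage of $[-h,h]$ then lies in $[y_0,y_n]$, with exactly one band in each $[y_{j-1},y_j]$.

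Part (a) of the next lemma is known, see \cite{GV,P}; we include its short proof.

\begin{lemma}\label{image}
Let $E$ be an inverse image of degree $n$, defined by $P$ and $h$.
\begin{itemize}
\item[(a)] The rule with equal weights at the zeros of $P$ is exact for $\omega_E$ in degree $2n-1$. Moreover, $E$ is an inverse image of degree $kn$ for every $k\ge1$. Hence $\GG(\omega_E)$ contains all multiples of $n$.
\item[(b)] If $E\subset[-L,L]$, $L\ge1$ and $\capa E\ge1/2$, then $\omega_E(S)\le(4L)^n|S|^{1/3}$ for every Borel set $S$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\deg f\le2n-1$ and $|y|\le h$. Integrating over a large circle, we get
$$
\sum_{P(t)=y}f(t)=\frac1{2\pi i}\oint\frac{fP'}{P-y}\,dz
=\sum_{l\ge0}\frac{y^l}{2\pi i}\oint\frac{fP'}{P^{l+1}}\,dz .
$$
The terms with $l\ge2$ vanish, so the left side is an affine function of $y$. By (\ref{density}), $n\int f\,d\omega_E$ is its mean with respect to the arcsine measure of $[-h,h]$, which is its value at $y=0$. For the second assertion, use the monic polynomial $2(h/2)^kT_k(P/h)$, where $T_k(\cos t)=\cos kt$.

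(b) On $E$ we have $|P'|\le n(2L)^{n-1}$, and $h\ge2^{1-n}$. The density $v$ of $\omega_E$ is thus at most $\pi^{-1}(4L)^{n-1}(1-P^2/h^2)^{-1/2}$. Hence
$$
\int v^{3/2}dx=\int v^{1/2}d\omega_E\le\frac{(4L)^{(n-1)/2}}{\pi^{3/2}}\int_{-1}^1\frac{dy}{(1-y^2)^{3/4}}\le(4L)^{n/2},
$$
because the last integral is at most $8$. Now apply H\"older's inequality.
\end{proof}

The main step passes from degree $n$ to any degree $N$ above an exponential threshold, keeps $n$ moments fixed, and adds prescribed points to the set. We perturb $P$, and keep its zeros real by alternation, as is done for perturbations of $T_n$ in \cite{U2} and \cite[Theorem 3.1]{LW}. We then pass to a Chebyshev polynomial of degree $N$; the bound $1/N$ for the mass that this puts in a gap is as in \cite{CSZ}. The moments are restored by a fixed point argument. For other uses of topological arguments in equal weight quadrature, see \cite{BRV}.

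\begin{proposition}\label{step}
Let $n\ge2$ and $L\ge2$, and let $E\subset[-L,L]$ be an inverse image of degree $n$ with $\capa E\ge1/2$. For every integer $N\ge(150L)^n$ there are an inverse image $E'\subset E$ of degree $n$ and an inverse image $E''$ of degree $N$, with $E'\subset E''\subset[-L,L]$, such that
\begin{itemize}
\item[(i)] $\omega_{E''}$ and $\omega_E$ have the same moments up to order $n$;
\item[(ii)] $\|\omega_E-\omega_{E'}\|\le4\cdot2^{-n}$ and $\|\omega_{E'}-\omega_{E''}\|\le4n/N$;
\item[(iii)] $\capa E''\ge\capa E'\ge(1-4^{-n})\capa E$;
\item[(iv)] $E''$ contains the $n$ equally spaced points $-L=\xi_1<\dots<\xi_n=L$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $P$ and $h$ define $E$. Put $\eta=4^{-n}$, $\varepsilon=4n/N$ and
$$
\UU=\{u\in\R^n:\ |u_k|\le\varepsilon L^k,\ k=1,\dots,n\}.
$$
Since $8n^2\le6^n$, we have $N\ge8n^2(24L)^n$. As $h\ge2^{1-n}$, it follows that
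\begin{equation}\label{small}
n\varepsilon\le1,\qquad4n\varepsilon(3L)^n\le2\cdot8^{-n}\le\eta h .
\end{equation}
We write $s_k(Q)$ for the sum of the $k$-th powers of the zeros of a polynomial $Q$.

For $u\in\UU$, let $P_u$ be the polynomial part at infinity of $Pe^{g_u}$, where
$$
g_u(z)=-n\sum_{k=1}^n\frac{u_k}{kz^k}.
$$
This is a real monic polynomial of degree $n$, depending continuously on $u$, and $P_u=Pe^{g_u}(1+O(z^{-n-1}))$. Taking logarithms and comparing coefficients, we find
\begin{equation}\label{sums}
s_k(P_u)=s_k(P)+nu_k,\qquad k=1,\dots,n.
\end{equation}
On the circle $|z|=2L$ we have $|P|\le(3L)^n$ and $|g_u|\le n\varepsilon$, so that $|e^{g_u}-1|\le2n\varepsilon$. By Cauchy's formula and (\ref{small}), for $x\in[-L,L]$,
\begin{equation}\label{close}
|P_u(x)-P(x)|=\left|\frac1{2\pi i}\oint_{|z|=2L}\frac{P(z)(e^{g_u(z)}-1)}{z-x}\,dz\right|\le4n\varepsilon(3L)^n\le\eta h.
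\end{equation}
Thus $P_u$ satisfies (\ref{alt}) at the same points as $P$, with $(1-\eta)h$ in place of $h$. So
$$
E_u=P_u^{-1}\bigl([-(1-\eta)h,(1-\eta)h]\bigr)
$$
is an inverse image of degree $n$ contained in $[-L,L]$. Its capacity is $(1-\eta)^{1/n}\capa E$, and (\ref{close}) gives
$$
\{x\in E:|P(x)|\le(1-2\eta)h\}\subset E_u\subset E .
$$
From (\ref{TV}) and (\ref{density}) we obtain
\begin{equation}\label{first}
\|\omega_E-\omega_{E_u}\|\le\frac4\pi\arccos(1-2\eta)=\frac8\pi\arcsin\sqrt\eta\le4\cdot2^{-n}.
\end{equation}

Next let $K_u=E_u\cup\{\xi_1,\dots,\xi_n\}$. Let $Q_u$ be the unique monic polynomial of degree $N$ with least maximum modulus on $K_u$, and let $H_u$ be this maximum. By the alternation theorem, $Q_u$ is real and there are points $z_0<\dots<z_N$ of $K_u$ with $Q_u(z_j)=(-1)^{N-j}H_u$. Hence $F_u=Q_u^{-1}([-H_u,H_u])$ is an inverse image of degree $N$, and
$$
K_u\subset F_u\subset[z_0,z_N]=[-L,L].
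$$
The set $[-L,L]\setminus K_u$ has fewer than $2n$ components. None contains a point $z_j$. Each therefore lies in a single interval $[z_{j-1},z_j]$, and has $\omega_{F_u}$-measure at most $1/N$. By (\ref{TV}),
\begin{equation}\label{second}
\|\omega_{E_u}-\omega_{F_u}\|\le4n/N=\varepsilon .
\end{equation}

We claim that $Q_u$ depends continuously on $u$. Let $u^l\to u$ in $\UU$. By continuity of the roots of a monic polynomial, $K_{u^l}\to K_u$ in the Hausdorff metric. The polynomials $Q_{u^l}$ have their zeros in $[-L,L]$, so their coefficients are bounded. If $Q$ is the limit of a subsequence, then along that subsequence
$$
\max_{K_u}|Q|=\lim_l\max_{K_{u^l}}|Q_{u^l}|\le\lim_l\max_{K_{u^l}}|Q_u|=H_u .
$$
By uniqueness $Q=Q_u$, which proves the claim.

Finally, define $\Theta:\UU\to\R^n$ by
$$
\Theta_k(u)=\int t^k\,d\omega_{E_u}-\int t^k\,d\omega_{F_u}=\frac{s_k(P_u)}n-\frac{s_k(Q_u)}N,
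$$
where the second equality comes from Lemma \ref{image}(a). This map is continuous, and it sends $\UU$ into itself by (\ref{second}). By Brouwer's theorem it has a fixed point $u$. In view of (\ref{sums}), the equation $\Theta(u)=u$ says that
$$
\int t^k\,d\omega_{F_u}=\frac{s_k(P)}n=\int t^k\,d\omega_E,\qquad k=1,\dots,n.
$$
The sets $E'=E_u$ and $E''=F_u$ have all the required properties.
\end{proof}

\begin{theorem}\label{sufficient}
Let $\NN$ be block lacunary. There is a measure $d\mu=w\,dx$ in $\MM$ such that $\NN\subset\GG(\mu)$, $\supp\mu=\R$, and
\begin{equation}\label{orlicz}
\int w\,(\log^+w)^\beta\,dx<\infty\qquad\text{for every }0<\beta<1 .
\end{equation}
\end{theorem}

\begin{proof}
Let $B_i$ be blocks satisfying (\ref{block}), and put
$$
N_i=\gcd B_i,\qquad n_i=2\max B_i,\qquad
L_i=\min\left\{\sqrt{n_i},\ \frac1{150}\inf_{l\ge i}N_{l+1}^{1/n_l}\right\}.
$$
The sequence $L_i$ is nondecreasing and tends to infinity, and $N_{i+1}\ge(150L_i)^{n_i}$. After merging finitely many initial blocks, we may assume that $L_1\ge2$.

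Let $E_1=[-2,2]$. This set has capacity $1$ and is an inverse image of every degree. Suppose that $E_i\subset[-L_i,L_i]$ is an inverse image of degree $N_i$. Since $N_i$ divides $n_i$, it is also one of degree $n_i$. Apply Proposition \ref{step} with $(n,N,L)=(n_i,N_{i+1},L_i)$, and call the resulting sets $E_i'$ and $E_{i+1}$. The induction can be continued, because by (iii) all the capacities are at least $\prod_i(1-4^{-n_i})\ge1/2$.

Since $4n_i/N_{i+1}\le2^{-n_i}$, property (ii) gives $\|\omega_{E_i}-\omega_{E_{i+1}}\|\le5\cdot2^{-n_i}$. The densities of the $\omega_{E_i}$ thus converge in $L^1(\R)$ to a probability density $w$, and $d\mu=w\,dx$ satisfies
\begin{equation}\label{rate}
\|\mu-\omega_{E_i}\|\le10\cdot2^{-n_i}.
\end{equation}

By (i), for $k\le n_i$ the moment $\int t^kd\omega_{E_l}$ is the same for all $l\ge i$. In particular, each even moment is bounded in $l$. Every power of $t$ is therefore uniformly integrable with respect to these measures, and the moments pass to the limit. So $\mu\in\MM$, and $\mu$ has the same moments as $\omega_{E_i}$ up to order $n_i$. If $n\in B_i$, then $N_i$ divides $n$ and $2n-1<n_i$. Lemma \ref{image}(a) now shows that $n\in\GG(\mu)$.

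To find the support, let $J$ be one of the $N_{i+1}$ bands of $E_{i+1}$. On $E_{i+1}$, the measure $\omega_{E_{i+1}}$ dominates the arcsine measure of $[-L_i,L_i]$, whose density is at least $1/(\pi L_i)$. Hence $|J|\le\pi L_i/N_{i+1}$. From (\ref{rate}) and $n_{i+1}\ge2N_{i+1}$ we get
$$
\mu(J)\ge\frac1{N_{i+1}}-10\cdot4^{-N_{i+1}}>0 .
$$
By (iv), every point of $[-L_i,L_i]$ is then within $L_i/(n_i-1)+\pi L_i/N_{i+1}$ of $\supp\mu$. This distance tends to $0$, since $L_i\le\sqrt{n_i}$. Thus $\supp\mu=\R$.

It remains to prove (\ref{orlicz}). The measure $\mu-\omega_{E_1}$ is the sum of the differences $\omega_{E_i'}-\omega_{E_i}$ and $\omega_{E_{i+1}}-\omega_{E_i'}$. By (ii) and Lemma \ref{image}(b), each such difference $\tau$ satisfies $|\tau(S)|\le\min\{\delta,D|S|^{1/3}\}$, where, respectively,
$$
(\delta,D)=\left(4\cdot2^{-n_i},\ (4L_i)^{n_i}\right)
\qquad\text{or}\qquad
(\delta,D)=\left(\frac{4n_i}{N_{i+1}},\ (4L_i)^{N_{i+1}}\right).
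$$
Put $\ell=\log(D/\delta)\ge1$, and fix $\gamma\in(\beta,1)$. If $y>0$ and $|S|\le e^{-y}$, then
\begin{equation}\label{interp}
|\tau(S)|\le\delta\,(6\ell/y)^\gamma .
\end{equation}
Indeed, this is clear for $y\le6\ell$, while for $y>6\ell$ we have $De^{-y/3}\le\delta e^{-y/6}\le6\delta/y\le\delta(6\ell/y)^\gamma$.

For differences of the first kind, $\delta\ell^\gamma=O(2^{-n_i}n_i\log n_i)$. For the second kind, $L_i\le n_i\le\log N_{i+1}$ gives $\delta\ell^\gamma=O(N_{i+1}^{\gamma-1}\log^2N_{i+1})$, and $N_{i+1}\ge300^i$. Both bounds are summable in $i$. Take $S=\{w>e^y\}$, which has $|S|\le e^{-y}$. Summing (\ref{interp}), and using Lemma \ref{image}(b) for $E_1$, we obtain
$$
\mu(\{\log w>y\})=O(y^{-\gamma}),\qquad y\to\infty .
$$
Since $\gamma>\beta$, the function $(\log^+w)^\beta$ is $\mu$-integrable.
\end{proof}

Theorems \ref{necessary} and \ref{sufficient} together answer Ullman's question.

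\begin{theorem}\label{criterion}
An infinite set $\NN$ of positive integers is contained in the T-sequence of some $\mu\in\MM$ with unbounded support if and only if it is block lacunary. The same is true with $\GG(\mu)$, or with $\TT_\theta(\mu)$ for any $0<\theta\le1$, in place of the T-sequence.
\end{theorem}

Gauss nodes are distinct, so the theorem remains valid if repeated nodes are forbidden. It identifies the sets of orders that force compact support. We do not claim that the measure in Theorem \ref{sufficient} has no Chebyshev rules of other orders.

\begin{remark}\label{examples}
Write $\NN=\{n_1<n_2<\cdots\}$ and $\rho_j=(\log n_{j+1})/n_j$. It follows directly from (\ref{block}) that
$$
\lim_{j\to\infty}\rho_j=\infty\quad\Longrightarrow\quad\NN\text{ is block lacunary}\quad\Longrightarrow\quad\limsup_{j\to\infty}\rho_j=\infty .
$$
For example, Chebyshev rules of the orders $n_1=2$, $n_{j+1}=2^{n_j}$ already force compact support. The second implication can be reversed if each $n_j$ divides $n_{j+1}$, since the greatest common divisor of a block is then its first element. The first can be reversed if $\gcd(n_j,n_{j+1})$ is bounded, since all but finitely many blocks are then singletons.

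In general the answer depends on arithmetic. Let $a_1=3$ and $a_{j+1}=a_j!$. A measure with unbounded support can have Chebyshev rules of all the orders $a_j$ and $2a_j$. It cannot have them for all the orders $a_j$ and $2a_j+1$. For large $j$ these two numbers cannot share a block, being coprime, and they are too close to lie in different blocks.
\end{remark}

\section{Weight functions}

Theorem \ref{sufficient} shows that Wilf's conjecture fails even for absolutely continuous measures. We now show that any such counterexample must be concentrated on a set of finite length, and that $\beta=1$ cannot be reached in (\ref{orlicz}).

\begin{theorem}\label{weights}
Let $d\mu=w\,dx$ belong to $\MM$ and have variance $\sigma^2$. Suppose that $\TT_\theta(\mu)$ is infinite.
\begin{itemize}
\item[(a)] The set $\{w>0\}$ has Lebesgue measure at most $8\sigma\sqrt{2/\theta}$.
\item[(b)] If $\int w\log^+w\,dx<\infty$, then $\mu$ has compact support.
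\end{itemize}
\end{theorem}

\begin{proof}
After an affine change of variable, $\mu$ has mean $0$ and variance $1$. Let $n\in\TT_\theta(\mu)$, $n\ge n_0$. Number the nodes of $\nu_n$ so that $|t_1|\ge\dots\ge|t_n|$, and set
$$
q_n(t)=\prod_{j=1}^m(t-t_j).
$$
At a node $t$, either $q_n(t)=0$ or $|t-t_j|\le2|t_j|$ for all $j\le m$. Since $\sum_{j=1}^nt_j^2=n$, the inequality between the arithmetic and geometric means gives
$$
\int q_n^2\,d\mu=\int q_n^2\,d\nu_n\le\prod_{j=1}^m4t_j^2\le\left(\frac{4n}m\right)^m .
$$
Fix $R>\sqrt{8/\theta}$. As $4n/m\to8/\theta$, Markov's inequality shows that the numbers $\mu(\{|q_n|>R^m\})$ are summable over $n$. By the Borel--Cantelli lemma, for $\mu$-almost every $x$, and hence for Lebesgue almost every $x$ with $w(x)>0$,
\begin{equation}\label{upper}
|q_n(x)|\le R^m\qquad\text{for all large }n\in\TT_\theta(\mu).
\end{equation}

By P\'olya's inequality, a monic polynomial of degree $m$ has modulus at most $R^m$ on a subset of $\R$ of length at most $4R$; see \cite[\S\S5.2--5.3]{Ra}. Fatou's lemma and (\ref{upper}) give $|\{w>0\}|\le4R$. Letting $R$ decrease to $\sqrt{8/\theta}$ proves (a).

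For (b), apply Young's inequality $ab\le a\log^+a+e^b$ with $a=w(t)$ and $b=\frac12\log(1/|x-t|)$, and integrate over $|x-t|<1$. This gives
$$
U^\mu(x)\le M:=8+2\int w\log^+w\,dt,\qquad x\in\R .
$$
The series $\sum_nW_n$ is integrable, so $W_n\to0$ almost everywhere. By Lemma \ref{potential}, for almost every $x$ we have $U^{\nu_n}(x)\le8M+9$ for all large $n\in\TT_\theta(\mu)$.

Let $|x|>2$. At most $4n/x^2$ nodes have modulus greater than $|x|/2$, and the other nodes are at distance at least $|x|/2$ from $x$. Hence
$$
\log|q_n(x)|\ge\left(m-\frac{4n}{x^2}\right)\log\frac{|x|}2-nU^{\nu_n}(x).
$$
Compare this with (\ref{upper}), divide by $n$, and let $n\to\infty$ in $\TT_\theta(\mu)$. For almost every $x$ with $|x|>2$ and $w(x)>0$, we obtain
$$
\left(\frac\theta2-\frac4{x^2}\right)\log\frac{|x|}2\le\frac\theta2\log R+8M+9 .
$$
The left side tends to infinity with $|x|$. So $w$ vanishes almost everywhere outside a bounded interval.
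\end{proof}

In particular, a weight that is positive almost everywhere on a half-line never has property T. Neither does a weight with unbounded support that belongs to $L^p(\R)$ for some $1<p\le\infty$.

\end{document}
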